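\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=24truemm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{mainthm}{Main Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\QM}{\widetilde{\mathcal{M}}}
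\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\ev}{\operatorname{ev}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Multiple Eisenstein series of arbitrary level]{Modular Transformations and Algebraic Relations of Multiple Eisenstein Series of Arbitrary Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Multiple Eisenstein series of level $N$ have Fourier expansions in an algebra of $q$-analogues of multiple zeta values. For every $N$ we prove a modular transformation law for this algebra, with coefficients that continue holomorphically across the positive real axis. We deduce that the algebra is graded, and that it is the tensor product of a ring of modular forms for $\Gamma(N)$ and the dual of a universal enveloping algebra. A count of the generators of the Lie algebra then gives a dimension bound in every level and weight. In level one we determine the algebraic relations among all the series $f(\zeta q^a)$, where $\zeta$ is a root of unity and $a>0$ is rational. They reduce to relations among quasimodular forms and linear relations among odd Eisenstein series.
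\end{abstract}

\maketitle

\section{Introduction}

Multiple Eisenstein series are defined by lattice sums, but they are almost never modular. This paper shows that their failure to be modular governs their algebraic relations, in every level. We prove a transformation law under $\tau\mapsto-1/\tau$ (Main Theorem~\ref{thm:A}) and extract from it a Lie algebra of derivations. Its invariants are exactly the modular forms, and the whole algebra is free over them (Main Theorem~\ref{thm:B}). The generators of the Lie algebra are controlled by the cusps (Main Theorem~\ref{thm:C}). Finally we show that, beyond depth one, there are no analogues of modular equations or Hecke relations (Main Theorem~\ref{thm:D}).

\subsection{Multiple Eisenstein series}

Order the lattice $\ZZ\tau+\ZZ$ lexicographically, comparing first the coefficients of $\tau$. The series of Gangl, Kaneko and Zagier \cite{GKZ} are
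\begin{equation}\label{eq:G}
 G_{k_1,\dots,k_r}(\tau)=\sum_{\lambda_1\succ\dots\succ\lambda_r\succ0}\lambda_1^{-k_1}\cdots\lambda_r^{-k_r}\qquad(k_1,\dots,k_r\ge2,\ \tau\in\HH),
\end{equation}
where $\lambda_j=m_j\tau+n_j$ and the sum over the $n_j$ is taken first. Together with $1$ they span a $\QQ$-algebra $\cE$. Bachmann, Kanno and Maesaka \cite{BKM} proved that $\cE$ is closed under differentiation. Guided by the dimension conjectures of Okounkov \cite{O} and of Bachmann and K\"uhn \cite{BK2}, they predicted an isomorphism
\begin{equation}\label{eq:prediction}
 \cE\cong\cM\otimes U(\fE)^\vee .
\end{equation}
Here $\cM$ is the ring of modular forms and $\fE$ is a Lie algebra with generators in the weights $2,3,5,7,\dots$ and with relations coming from cusp forms.

Since then, Bachmann and Kanno \cite{BKa} have shown that $\cE$ is graded by weight and is an $\mathfrak{sl}_2$-algebra. The algebra of \emph{formal} multiple Eisenstein series was shown to be free over its quasimodular part in \cite{Cop}. Modular properties of $\cE$ were studied by Yu \cite{Yu} and Kina \cite{Ki}. These works treat level one.

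\subsection{Arbitrary level}

Fix $N\ge1$ and put $C=(\ZZ/N\ZZ)^2$. We write its elements as row vectors $a=(a',a'')$. Multiple Eisenstein series of level $N$ arise from \eqref{eq:G} by imposing congruences $(m_j,n_j)\equiv a_j$. Put $e(x)=e^{2\pi ix}$ and $q=e(\tau)$, and for $k\ge1$ set
\[
 \Psi_k(x)=\frac{(-2\pi i/N)^k}{(k-1)!}\sum_{d>0}d^{k-1}e(dx/N).
\]
This is a rational function of $e(x/N)$. Its poles lie in $N\ZZ$, and its polar part at $0$ is $x^{-k}$. Let $\fH=\CC\langle z_{k,a}\mid k\ge1,\ a\in C\rangle$, where $z_{k,a}$ has weight $k$. Define a linear map $g$ on $\fH$ by $g(1)=1$ and
\[
 g(z_{k_1,a_1}\cdots z_{k_r,a_r})(\tau)=\sum_{\substack{m_1>\dots>m_r>0\\ m_j\equiv a_j'\ (N)}}\ \prod_{j=1}^r\Psi_{k_j}(m_j\tau+a_j'').
\]
We denote its image by $\cZ(N)$, and the image of the words of weight at most $k$ by $\cZ(N)_{\le k}$. Equivalently, $\cZ(N)$ is spanned by the series
\[
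 \sum_{\substack{m_1>\dots>m_r>0\\ d_1,\dots,d_r>0}}\ \prod_{j=1}^r\phi_j(m_j,d_j)\,d_j^{k_j-1}q^{m_jd_j/N}\qquad(\phi_j\colon C\to\CC).
\]
By partial fractions it is a filtered algebra. Series of this kind were introduced in \cite{BK1} for $N=1$ and studied in higher level in \cite{YZ}. By \cite{HMW}, the algebra $\cZ(1)$ contains all the $q$-analogues of multiple zeta values considered in \cite{BK2}.

As in level one, the multiple Eisenstein series attached to a word $w$ of weight $k$ lies in $g(w)+\cZ(N)_{\le k-1}$. For $N>1$ the lower terms involve entries $k_j=1$, which is why we allow such entries from the start.

\subsection{The first two main theorems}

Let $\Omega=\{\tau\ne0\mid|\arg\tau|<3\pi/4\}$. Let $K$ be the ring of holomorphic functions on $\Omega$ that are bounded by a power of $|\tau|+|\tau|^{-1}$.

\begin{mainthm}\label{thm:A}
For every $f\in\cZ(N)_{\le k}$ there are finitely many $f_i\in\cZ(N)_{\le k}$ and $\psi_i\in K$ such that
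\[
 f(-1/\tau)=\sum_i\psi_i(\tau)f_i(\tau)\qquad(\tau\in\HH\cap\Omega).
\]
\end{mainthm}

For $N=1$ and depth one this is the continuation of the period functions of Eisenstein series \cite{LZ,BC}. Freezing the argument of the $\psi_i$ produces automorphisms of $\cZ(N)$, and these lead to the following structure theorem. Let $\cM(N)$ be the span of the modular forms for $\Gamma(N)$ that lie in $\cZ(N)$.

\begin{mainthm}\label{thm:B}
Let $N\ge1$.
\begin{enumerate}[(i)]
\item There is an algebra grading $\cZ(N)=\bigoplus_k\cZ(N)_k$ that splits the weight filtration. Relations modulo lower weight remain valid under the substitution $z_{k,a}\mapsto z_{k,a\gamma}$, for every $\gamma\in\SL_2(\ZZ/N\ZZ)$.
\item There is a graded Lie algebra $\fE_N$ of weight-lowering derivations of $\cZ(N)$ with
\[
 \cZ(N)\cong\cM(N)\otimes U(\fE_N)^\vee
\]
as graded algebras with $\fE_N$-action. In particular, $\cZ(N)$ is a polynomial ring over $\cM(N)$.
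\item An element of $\cZ(N)$ is a sum of modular forms for subgroups of finite index in $\SL_2(\ZZ)$ if and only if $\fE_N$ annihilates it. It then lies in $\cM(N)$.
\end{enumerate}
\end{mainthm}

The ring $\cM(N)$ contains the holomorphic Eisenstein series, and hence all modular forms for $\Gamma(N)$ of weight at least $2$. This is classical for $N\le2$. For $N\ge3$, Khuri-Makdisi \cite{KM} showed that all these forms are polynomials in the Eisenstein series of weight one.

\subsection{The third main theorem}

Let $\nu$ be the number of cusps of $\Gamma(N)$, and let $\mathsf M_N(X)$ be the Hilbert series of its ring of modular forms. Put
\[
 \nu_1=\frac{N^2+2N+\gcd(2,N)^2}{4},\qquad
 \mathsf O_N(X)=\begin{cases}X^3/(1-X^2)&N\le2,\\ X^2/(1-X)&N\ge3.\end{cases}
\]

\begin{mainthm}\label{thm:C}
The Hilbert series of $\fE_N/[\fE_N,\fE_N]$ is bounded coefficientwise by $\nu_1X+X^2+\nu\,\mathsf O_N(X)$. Consequently
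\[
 \sum_{k\ge0}\dim\cZ(N)_k\,X^k\ \le\ \frac{\mathsf M_N(X)}{1-\nu_1X-X^2-\nu\,\mathsf O_N(X)} .
\]
\end{mainthm}

This is a $q$-analogue of the bound of Deligne and Goncharov \cite{DG} for cyclotomic multiple zeta values, but its proof uses no motives. There are $N^2(N^2+1)^{k-1}$ words of weight $k$, whereas the bound is $O((\nu_1+3)^k)$ with $\nu_1\sim N^2/4$. The same proofs give \eqref{eq:prediction} over $\CC$.

\begin{cor}\label{cor:E}
We have $\cE\otimes\CC\cong\CC[G_4,G_6]\otimes U(\fE)^\vee$ as graded algebras, where $\fE$ is generated by one element of weight $2$ and at most one element in each odd weight $\ge3$.
\end{cor}

We do not determine the relations of these Lie algebras. In particular we do not prove the dimension conjecture stated in \cite{BKM}, nor do we give a generating family for the linear relations. The bound implied by Corollary~\ref{cor:E} agrees with that conjecture in weights up to $11$ and lacks its cusp form term.

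\subsection{The fourth main theorem}

Modular forms satisfy modular equations, and Eisenstein series of either parity satisfy Hecke relations. These are algebraic relations among functions $f(\mu\tau)$, where $\mu$ runs through
\[
 \mathcal A=\{\tau\mapsto a\tau+b\mid a,b\in\QQ,\ a>0,\ 0<b\le1\}.
\]
We find all such relations for $f\in\cZ(1)$. Put
\[
 e_{k,j}=\sum_{n\ge1}n^j\sigma_{k-1}(n)q^n\qquad(k\ge1,\ j\ge0),
\]
and let $\cL\subset\cZ(1)$ be the algebra generated by these series. Those with $k$ even generate the ring $\QM=\CC[E_2,E_4,E_6]$ of quasimodular forms. Let $\mathcal F$ be the field generated by all $f(\mu\tau)$ with $f\in\QM$ and $\mu\in\mathcal A$.

\begin{mainthm}\label{thm:D}
\begin{enumerate}[(i)]
\item The algebra $\cL$ is a polynomial ring over $\QM$ in the $e_{k,j}$ with $k$ odd, and $\cZ(1)$ is a polynomial ring $\cL[y_1,y_2,\dots]$.
\item Take any $\CC$-linearly independent set of functions $e_{k,j}(\mu\tau)$ with $k$ odd and $\mu\in\mathcal A$. Together with all $y_l(\mu\tau)$, $\mu\in\mathcal A$, this set is algebraically independent over $\mathcal F$.
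\end{enumerate}
\end{mainthm}

\begin{cor}\label{cor:D}
Let $f\in\cZ(1)$, for instance $f\in\cE$.
\begin{enumerate}[(i)]
\item If $f\notin\cL$, then the functions $f(\mu\tau)$, $\mu\in\mathcal A$, are algebraically independent, and no Hecke operator $T_p$, of any weight, maps $f$ into $\cZ(1)$.
\item The function $f$ satisfies an algebraic differential equation if and only if $f\in\QM$.
\end{enumerate}
\end{cor}

\subsection{Organization}

Section~\ref{sec:trans} proves the transformation law by solving a difference equation. Section~\ref{sec:lie} constructs $\fE_N$ and proves Main Theorem~\ref{thm:B}. The generators are counted in Section~\ref{sec:gen}, and Section~\ref{sec:indep} treats algebraic independence. An estimate and an algebraic lemma are deferred to the appendix.

\section{The transformation law}\label{sec:trans}

Throughout we put
\[
 S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad T=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad T'=TST=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad\bar\Gamma=\SL_2(\ZZ/N\ZZ).
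\]

\subsection{Generating series}

Let $\fT$ be the algebra of all formal sums of words in letters $Z_{k,a}$. It is the dual of $\fH$. We write $\fT_{>k}$ for the sums of words of weight greater than $k$. Analytic properties of $\fT$-valued functions are always meant coefficientwise. Let $\bg(\tau)\in1+\fT_{>0}$ be the generating series of the $g(w)(\tau)$.

We work with families $F=(F_a)_{a\in C}$ of meromorphic functions of a variable $x$. There are two commuting shifts
\[
 (t_1F)_a(x)=F_{a+(1,0)}(x+\tau),\qquad(t_2F)_a(x)=F_{a+(0,1)}(x+1).
\]
The basic family is
\begin{equation}\label{eq:P}
 P_a(x)=1+\sum_{k\ge1}\ \sum_{n\bmod N}\Psi_k(x+n)\,Z_{k,a+(0,n)} .
\end{equation}
It satisfies $t_2P=P$, and we have
\[
 \bg(\tau)=\cdots P_{(3,0)}(3\tau)\,P_{(2,0)}(2\tau)\,P_{(1,0)}(\tau).
\]

\begin{lem}\label{lem:liouville}
Suppose that $t_2F=F$, that $F$ has poles only in $\ZZ$, that $F\to1$ as $\Im x\to+\infty$, and that $F$ has polynomial growth as $\Im x\to-\infty$. If $F_a$ has polar part $\sum_kc_{k,a}x^{-k}$ at $0$, then $F$ is obtained from \eqref{eq:P} by replacing each $Z_{k,a}$ by $c_{k,a}$.
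\end{lem}

\begin{proof}
The difference of the two families is a function of $e(x/N)$ that is holomorphic on the whole Riemann sphere and vanishes at $0$.
\end{proof}

Translations of $x$ and $a$ can be carried out inside $\fT$. Let $\partial$ be the continuous derivation with $\partial Z_{k,c}=-(k-1)Z_{k-1,c}$. Let $\theta_{x,a}\colon\fT\to\fT[[x]]$ be the composite of $e^{x\partial}$ and the automorphism $Z_{k,c}\mapsto Z_{k,c+a}$. Since $\Psi_k'=-k\Psi_{k+1}$, we have
\begin{equation}\label{eq:thetaP}
 \theta_{x,a}P_c(y)=P_{c+a}(y+x).
\end{equation}

\subsection{A difference equation}

For $\tau\in\Omega$ let $u(x)$ and $v(x)$ be the real and imaginary parts of $x/\sqrt\tau$. Both $u(1)$ and $u(\tau)$ are positive. Consider the strip
\[
 \Sigma=\{x\mid-u(\tau)<u(x)<u(1)\}.
\]
When $v(x)\to\pm\infty$ with $u(x)$ bounded, both $\Im x$ and $\Im(x/\tau)$ tend to $\pm\infty$.

The next proposition constructs a noncommutative version of the double sine function, as a minimal solution in the sense of Ruijsenaars \cite{Ru}. Similar multiple integrals appear in the work of Kato and Takeyama \cite{KT}.

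\begin{prop}\label{prop:Phi}
For $\tau\in\Omega$ there is a meromorphic family $\Phi$ with values in $1+\fT_{>0}$ that has the following properties.
\begin{enumerate}[(i)]
\item We have $t_1^{-1}\Phi=\Phi P$.
\item The family $\Phi$ is holomorphic on $\Sigma$. On closed substrips it has polynomial growth and tends to $1$ as $v(x)\to+\infty$.
\item As functions of $\tau$, its Taylor coefficients at $x=0$ and at $x=1-\tau$ lie in $K$.
\item We have $\theta_{x,a}\Phi_c(y)=\Phi_{c+a}(y+x)$.
\end{enumerate}
\end{prop}

\begin{proof}
For $x\in\Sigma$ choose $u_0$ with
\begin{equation}\label{eq:u0}
 \max(0,u(x))<u_0<\min(u(1),u(x)+u(\tau)).
\end{equation}
Let $L$ be the line $u(y)=u_0$, oriented by increasing $v$, and put
\[
 (\mathcal IF)_a(x)=\frac1{2\pi i\tau}\sum_{j\bmod N}\int_L\Psi_1\Big(\frac{x-y}\tau+j\Big)F_{a+(j,0)}(y)\,dy .
\]
Define $\Phi$ on $\Sigma$ by the equation
\begin{equation}\label{eq:rec}
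 \Phi=1+\mathcal I\big(\Phi\cdot(P-1)\big),
\end{equation}
which is a recursion on the length of words. By Lemma~\ref{lem:estimate} the integrals converge and do not depend on $u_0$, and (ii) holds. The bound in that lemma and Cauchy's inequalities give (iii).

Let $F=\Phi\cdot(P-1)$ and $0<u(x)<u(1)$. Then $(t_1^{-1}\mathcal IF)_a(x)$ and $(\mathcal IF)_a(x)$ are integrals of the same function, over lines just to the left and just to the right of $x$. The only pole between the lines is $y=x$, for $j=0$, where the kernel has residue $-\tau$. Hence $t_1^{-1}\Phi-\Phi=F$. This is (i) on a substrip. Since $\Sigma$ is wider than $u(\tau)$, the equation continues $\Phi$ meromorphically to $\CC$.

Finally, $\mathcal I$ commutes with shifts of $a$. Integration by parts shows that it also commutes with $d/dx$. So (iv) follows from \eqref{eq:thetaP} and \eqref{eq:rec} by induction on the length.
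\end{proof}

\subsection{Proof of Main Theorem~\ref{thm:A}}

We now apply the other shift to $\Phi$ and put
\[
 \widetilde P=\Phi\cdot(t_2\Phi)^{-1}.
\]
Proposition~\ref{prop:Phi}(i) and $t_2P=P$ give
\begin{equation}\label{eq:Ptilde}
 t_1\widetilde P=\widetilde P,\qquad\widetilde P=\Phi\,P\,(t_2t_1^{-1}\Phi)^{-1}.
\end{equation}

\begin{lem}\label{lem:alpha}
There is a continuous algebra automorphism $\alpha_\tau$ of $\fT$, with matrix entries in $K$, such that
\[
 \widetilde P_a(x)=\alpha_\tau\big(P_{aS^{-1}}(x/\tau)\big).
\]
Moreover, $\alpha_\tau(Z_{k,aS^{-1}})-\tau^{-k}Z_{k,a}$ involves only words of length at least $2$ and weight greater than $k$.
\end{lem}

\begin{proof}
By its definition, $\widetilde P$ is holomorphic for $-u(\tau)<u(x)<0$. For $|u(x)|<\min(u(1),u(\tau))$, both $\Phi$ and $t_2t_1^{-1}\Phi$ are holomorphic. By \eqref{eq:Ptilde}, the only pole of $\widetilde P$ in this second strip is $x=0$.

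The two strips contain a closed period strip for $t_1$. Hence $\widetilde P$ has poles only in $\ZZ\tau$, tends to $1$ as $\Im(x/\tau)\to+\infty$, and has polynomial growth at the other end. As $(1,0)S^{-1}=(0,1)$, Lemma~\ref{lem:liouville} applies to the family $F_{aS^{-1}}(y)=\widetilde P_a(\tau y)$.

Define $\alpha_\tau(Z_{k,aS^{-1}})$ to be the coefficient of $(x/\tau)^{-k}$ in $\widetilde P_a(x)$. Expanding the second formula of \eqref{eq:Ptilde} at $x=0$ gives the stated shape, and so $\alpha_\tau$ is an automorphism. Its entries lie in $K$ by Proposition~\ref{prop:Phi}(iii).
\end{proof}

The following factorization generalizes Shintani's product formula for the double sine function \cite{Sh}. Put $s_\tau=\Phi_0(0)$.

\begin{prop}\label{prop:trans}
For $\tau\in\HH\cap\Omega$ we have $\bg(\tau)=\alpha_\tau\big(\bg(-1/\tau)\big)\,s_\tau$.
\end{prop}

\begin{proof}
Since $\tau$ and $-1/\tau$ lie in $\HH$, the products
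\[
 Y=\cdots(t_1^2P)(t_1P),\qquad\widetilde Y=\cdots(t_2^{-2}\widetilde P)(t_2^{-1}\widetilde P)
\]
converge to meromorphic families. They satisfy
\[
 t_1^{-1}Y=YP,\qquad t_2Y=Y,\qquad t_1\widetilde Y=\widetilde Y,\qquad t_2\widetilde Y=\widetilde Y\widetilde P .
\]
We also have $t_1^{-1}\Phi=\Phi P$ and $t_2\Phi=\widetilde P^{-1}\Phi$. Therefore $\widetilde Y\Phi Y^{-1}$ is invariant under both shifts, so its coefficients are elliptic functions for $N(\ZZ\tau+\ZZ)$.

This family tends to $1$ as $v(x)\to+\infty$ along the line $u(x)=0$. Modulo the lattice, that end of the line returns arbitrarily close to each point of the line. Thus $Y=\widetilde Y\Phi$. It remains to evaluate at $a=0$ and $x=0$. We have $Y_0(0)=\bg(\tau)$. Since $\widetilde P_{(0,-n)}(-n)=\alpha_\tau(P_{(n,0)}(-n/\tau))$, we also have $\widetilde Y_0(0)=\alpha_\tau(\bg(-1/\tau))$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{thm:A}]
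Let $\sS(\tau)$ be the inverse of the linear map $f\mapsto\alpha_\tau(f)s_\tau$ of $\fT$. That map preserves each $\fT_{>k}$, and it acts on $\fT_{>k-1}/\fT_{>k}$ as $\tau^{-k}$ times a permutation of words. Hence $\sS(\tau)$ also preserves the filtration and has entries in $K$. Proposition~\ref{prop:trans} now reads
\begin{equation}\label{eq:S}
 \bg(-1/\tau)=\sS(\tau)\bg(\tau),
\end{equation}
and the theorem follows by taking coefficients.
\end{proof}

Let $\sT$ be the algebra automorphism $Z_{k,aT}\mapsto Z_{k,a}$. Since $P_{(m,0)}(x+m)=P_{(m,-m)}(x)$, we also have
\begin{equation}\label{eq:T}
 \bg(\tau+1)=\sT\,\bg(\tau).
\end{equation}

\section{The Lie algebra $\fE_N$}\label{sec:lie}

\subsection{A group acting freely}

The operators $\sS(t)$ and $\sT$ belong to a group in which the automorphism part of an element is determined by its value at $1$ and its leading term. The construction is modelled on the Ihara group law for multiple zeta values (see \cite{DG}).

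\begin{dfn}
Let $\cB$ be the set of maps $\beta\colon f\mapsto\alpha(f)s$ of $\fT$, where $\alpha$ is a continuous algebra automorphism and $s\in1+\fT_{>0}$, such that for some $\chi(\beta)=(\lambda,\gamma)\in\CC^\times\times\bar\Gamma$ and all $k,a$ the following hold:
\begin{enumerate}[(a)]
\item $\alpha(Z_{k,a\gamma})\equiv\lambda^kZ_{k,a}$ modulo $\fT_{>k}$;
\item $\alpha\circ\theta_{\lambda x,a\gamma}=\theta_{x,a}\circ\alpha$;
\item $H_{\beta,a}(x)=\alpha(P_{a\gamma}(\lambda x))^{-1}\,\theta_{x,a}(s)\,P_a(x)$ has no pole at $x=0$.
\end{enumerate}
\end{dfn}

In (c) the coefficient of each word is a formal Laurent series in $x$.

\begin{lem}\label{lem:free}
The set $\cB$ is a pro-algebraic group, and $\chi$ is a homomorphism with pro-unipotent kernel. This kernel acts freely on $1+\fT_{>0}$. For $t\in\Omega$ we have $\sS(t),\sT\in\cB$, with $\chi(\sS(t))=(t,S)$ and $\chi(\sT)=(1,T)$.
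\end{lem}

\begin{proof}
The maps satisfying (a) and (b) form a group, with $(\alpha_1,s_1)(\alpha_2,s_2)=(\alpha_1\alpha_2,\alpha_1(s_2)s_1)$. On this group, (b) gives
\[
 H_{\beta_1\beta_2,a}(x)=\alpha_1\big(H_{\beta_2,a\gamma_1}(\lambda_1x)\big)\,H_{\beta_1,a}(x),
\]
so (c) defines a subgroup. For each $\gamma$, every coefficient of (a)--(c) is a polynomial condition on finitely many entries of $\beta$. Hence $\cB$ is pro-algebraic. By (a), the kernel of $\chi$ acts trivially on each $\fT_{>k-1}/\fT_{>k}$.

Suppose that $\beta\in\ker\chi$ fixes $f\in1+\fT_{>0}$. Let $\fT^{(j)}$ denote the sums of words of length at least $j$. Assume $s\in1+\fT^{(j)}$, which is true for $j=1$, and compute modulo $\fT^{(j+1)}$. There $\theta_{x,a}(s)$ commutes with $P_a(x)$. By (c), the family $\alpha(P)^{-1}P$ has no pole at $0$, and by Lemma~\ref{lem:liouville} it equals $1$. So $\alpha$ is the identity modulo $\fT^{(j+1)}$. Now $\alpha(f)s=f$ gives $s\in1+\fT^{(j+1)}$. By induction $\beta=1$.

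The assertion about $\sT$ is immediate. For $\sS(t)^{-1}=(\alpha_t,s_t)$ take $(\lambda,\gamma)=(t^{-1},S^{-1})$. Then (a) is part of Lemma~\ref{lem:alpha}. Proposition~\ref{prop:Phi}(iv) gives $\theta_{x,a}\widetilde P_c(y)=\widetilde P_{c+a}(y+x)$, which is (b) in view of \eqref{eq:thetaP}. It also gives $\theta_{x,a}(s_t)=\Phi_a(x)$. So the family in (c) is $\widetilde P^{-1}\Phi P=t_2t_1^{-1}\Phi$, which is holomorphic at $0$.
\end{proof}

\subsection{Freezing the coefficients}

Let $K^+$ be the ring of functions that are holomorphic and of polynomial growth on some half-plane $\Re\tau>R$. It contains $K$, and it is stable under differentiation and under $\tau\mapsto a\tau+b$ for $a>0$ and $b\in\RR$.

\begin{lem}\label{lem:freeze}
\begin{enumerate}[(i)]
\item An element of $K^+$ that vanishes on a progression $\tau_0+M\ZZ_{\ge0}$, with $M>0$, is zero.
\item Let $\psi_1,\dots,\psi_n\in K^+$, and let $f_1,\dots,f_n$ be functions on $\HH$ with a common period $M>0$. If $\sum_i\psi_i(\tau)f_i(\tau)=0$ for $\Re\tau$ large, then $\sum_i\psi_i(t)f_i(\tau)=0$ identically in $t$ and $\tau$.
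\end{enumerate}
\end{lem}

\begin{proof}
After division by a polynomial, the function in (i) is bounded on a half-plane. A horizontal progression violates the Blaschke condition, which proves (i). For (ii), fix $\tau_0\in\HH$ with large real part and apply (i) to $t\mapsto\sum_i\psi_i(t)f_i(\tau_0)$.
\end{proof}

Evaluating at the points $-1/(\tau+n)$ is also the starting point of \cite{BKa}, where two terms of the expansion in $n$ are used.

Let $\cG\subset\cB$ be the Zariski closure of the group generated by $\sT$ and all $\sS(t)$. By duality, $\cG$ acts on $\fH$ from the right, preserving the finite-dimensional spaces of bounded weight.

\begin{prop}\label{prop:action}
This action descends to an action on $\cZ(N)$ by filtered algebra automorphisms. If $f(-1/\tau)=\sum_i\psi_i(\tau)f_i(\tau)$ with $\psi_i\in K^+$ and functions $f_i$ having a common integer period, then $f\cdot\sS(t)=\sum_i\psi_i(t)f_i$.
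\end{prop}

\begin{proof}
Let $f=g(w)$. By \eqref{eq:S} we have $f(-1/\tau)=g(w\cdot\sS(\tau))(\tau)$. Comparing with any other expression as in the statement, Lemma~\ref{lem:freeze} gives $g(w\cdot\sS(t))=\sum_i\psi_i(t)f_i$ for $\Re t$ large. So $g(w\cdot\sS(t))$ depends only on $f$, and it does so multiplicatively. By analytic continuation this holds for all $t\in\Omega$. By \eqref{eq:T}, the operator $\sT$ acts as $f(\tau)\mapsto f(\tau+1)$. Preserving $\ker g$ and the product of the quotient defines a closed subgroup, which therefore contains $\cG$.
\end{proof}

\subsection{Proof of Main Theorem~\ref{thm:B}}

By Lemma~\ref{lem:free}, $\chi$ maps $\cG$ onto $\CC^\times\times\bar\Gamma$, with pro-unipotent kernel $\cU$. In characteristic zero, an extension of a reductive group by a pro-unipotent group splits \cite{HM}. We fix a splitting.

\begin{proof}[Proof of Main Theorem~\ref{thm:B}]
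(i) Modulo lower weight, an element of $\cG$ with image $(\lambda,\gamma)$ acts on words by the substitution $z_{k,a}\mapsto\lambda^kz_{k,a\gamma}$. Since $\cG$ preserves $\ker g$, the second assertion follows. It also follows that the eigenspaces $\cZ(N)_k$ of $\CC^\times$ split the filtration. They form an algebra grading because $\CC^\times$ acts by automorphisms.

Let $\fE_N$ be the sum of the $\CC^\times$-eigenspaces of $\operatorname{Lie}\cU$. It is dense in $\operatorname{Lie}\cU$ and acts by derivations that strictly lower the weight. We give an element weight $k$ if it lowers weights by $k$.

(iii) The group $\cG$ acts on the $\cU$-invariants through $\chi$. Thus an invariant $f\in\cZ(N)_k$ satisfies
\[
 f(\tau+1)=(f\cdot T)(\tau),\qquad f(-1/\tau)=\tau^k(f\cdot S)(\tau),
\]
where $S$ and $T$ act as elements of $\bar\Gamma$. Hence $f|_k\gamma=f\cdot\gamma$ for all $\gamma\in\SL_2(\ZZ)$. All these functions are power series in $q^{1/N}$, so $f$ is a modular form of weight $k$ for $\Gamma(N)$.

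Conversely, let $f=\sum_kf_k\in\cZ(N)$, where $f_k$ is modular of weight $k$ for a subgroup of finite index. Proposition~\ref{prop:action} gives $f\cdot\sS(t)=\sum_kt^kf_k|_kS$. So each $f_k|_kS$ lies in $\cZ(N)$, and by repetition so does each $f_k|_k\gamma$. For fixed $k$, these functions span a $\cG$-stable space on which $\cG$ acts through scalars times a finite group. Therefore $\cU$ acts trivially on it.

(ii) Let $\epsilon\colon\cZ(N)\to\CC$ be the projection to weight $0$. The functional $\epsilon\circ g$ is a point of $1+\fT_{>0}$. If $\xi\in\fE_N$ satisfies $\epsilon\circ\xi=0$, then $\exp\xi$ fixes this point, and Lemma~\ref{lem:free} gives $\xi=0$. Hence Lemma~\ref{lem:torsor} applies. By (iii), the ring of invariants is $\cM(N)$.
\end{proof}

\section{Generators of the Lie algebra}\label{sec:gen}

\subsection{A three-term equation}

We need a vector-valued form of the equation of Lewis and Zagier \cite{LZ}. The first part of the next lemma follows their analysis at the endpoints.

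\begin{lem}\label{lem:three}
Let $k\ge2$, and let $A$ and $A'$ be unitary matrices with $A^N=A'^N=1$. Let $\psi$ be a vector with entries in $K$ such that
\begin{equation}\label{eq:three}
 \psi(\tau)=A\,\psi(\tau+1)+A'\,(\tau+1)^{-k}\,\psi\Big(\frac\tau{\tau+1}\Big).
\end{equation}
\begin{enumerate}[(i)]
\item There are constant vectors $Q=AQ$ and $Q'=A'Q'$ such that, in $\Omega$,
\[
 \psi(\tau)=Q+O(|\tau|^{1-k})\quad(\tau\to\infty),\qquad\psi(\tau)=Q'\tau^{-k}+O(|\tau|^{-1})\quad(\tau\to0).
\]
\item Suppose that $Q=Q'=0$. If $k\ge3$, then $\psi=0$. If $k=2$, then $\psi=c/\tau$ for a constant vector $c$ fixed by $A$ and $A'$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Since $\psi$ is holomorphic at $1$, the series
\[
 h(\tau)=\sum_{n\ge0}A^nA'\,(\tau+n+1)^{-k}\,\psi\Big(\frac{\tau+n}{\tau+n+1}\Big)
\]
converges on $\Omega$ and is $O(|\tau|^{1-k})$ at infinity. By \eqref{eq:three}, we have $(\psi-h)(\tau)=A(\psi-h)(\tau+1)$. So $\psi-h$ has period $N$, and it is constant by Lemma~\ref{lem:freeze}(i). The function $\tau^{-k}\psi(1/\tau)$ satisfies \eqref{eq:three} with $A$ and $A'$ interchanged. This gives the expansion at $0$.

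(ii) By (i), the function $\phi(\tau)=\tau(1+\tau)^{k-2}\psi(\tau)$ is bounded on $\RR_{>0}$. It satisfies
\[
 \phi(\tau)=p\,A\phi(\tau+1)+p'A'\phi\Big(\frac\tau{\tau+1}\Big),
\]
where
\[
 p=\frac\tau{\tau+1}\Big(\frac{\tau+1}{\tau+2}\Big)^{k-2},\qquad p'=\frac1{\tau+1}\Big(\frac{\tau+1}{2\tau+1}\Big)^{k-2}.
\]
We have $p+p'\le1$, with equality only for $k=2$.

For $\tau\ge1$, substitute the equation repeatedly into its first term. After $n$ steps this term has coefficient at most $\tau/(\tau+n)$, and all other arguments lie in $[1/2,1]$. For $\tau\le1$, substitute into the second term. Its coefficient is then at most $1/(n\tau+1)$, and all other arguments lie in $[1,2]$. Hence $\|\phi\|$ attains its supremum at some $\tau_0\in[1/2,2]$.

If $k\ge3$, the equation at $\tau_0$ forces $\phi=0$. If $k=2$, strict convexity of the norm gives
\[
 \phi(\tau_0)=A\phi(\tau_0+1)=A'\phi\big(\tau_0/(\tau_0+1)\big).
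\]
Repeating this at $\tau_0+1,\tau_0+2,\dots$ shows that $\phi(\tau_0+Nn)=\phi(\tau_0)$ for all $n\ge0$. By Lemma~\ref{lem:freeze}(i), $\phi$ is constant, and the last display shows that $A$ and $A'$ fix it.
\end{proof}

\subsection{Proof of Main Theorem~\ref{thm:C}}

Let $\mathcal P_k$ be the space of $f\in\cZ(N)_k$ such that $\xi f$ is constant for every $\xi\in\fE_N$. By Main Theorem~\ref{thm:B}(ii), the quotient $\mathcal P_k/\cM(N)_k$ is dual to the weight $k$ part of $\fE_N/[\fE_N,\fE_N]$. Choose a $\bar\Gamma$-stable complement $V$ of $\cM(N)_k$ in $\mathcal P_k$. We have to bound $\dim V$.

\begin{proof}[Proof of Main Theorem~\ref{thm:C}]
First let $k=1$. Up to constants, $\cZ(N)_{\le1}$ consists of the series $\sum_{m,d>0}\phi(m,d)q^{md/N}$. Such a series vanishes if $\phi(d,m)=-\phi(m,d)$. If $\phi(-m,-d)=-\phi(m,d)$, it differs by a constant from a combination of Hecke's Eisenstein series of weight one. So $\dim V$ is at most the number of orbits on $C$ of the group generated by these two involutions. By Burnside's lemma this number is $\nu_1$.

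Now let $k\ge2$. Let $\rho$ be the representation of $\bar\Gamma$ on $V^*$, and choose an invariant Hermitian norm. Define $F\colon\HH\to V^*$ by $F(\tau)(f)=f(\tau)-f(i\infty)$. The formula $F\|\gamma=\rho(\gamma)^{-1}F|_k\gamma$ gives a right action of $\SL_2(\ZZ)$ on $V^*$-valued functions.

The space $V\oplus\CC$ is stable under $\cG$, which acts on its quotient by $\CC$ through $\chi$. Hence \eqref{eq:S} and \eqref{eq:T} give
\[
 F\|T=F,\qquad F\|S=F+\psi,
\]
where $\psi$ has entries in $K$. From $T'=TST$ we get $F\|T'=F+\psi\|T$. The identity $ST'=T^{-1}S$ then yields $\psi=\psi\|T+\psi\|T'$. This is \eqref{eq:three} with $A=\rho(T)^{-1}$ and $A'=\rho(T')^{-1}$. After replacing $F$ by $F+Q$, we may assume that $Q=0$.

Put $\iota=(-1)^k\rho(-1)$. Applying $S$ twice gives $\psi+\psi\|S=(\iota-1)F$ on $\HH$, and therefore $(1+\iota)(\psi+\psi\|S)=0$. Letting $\tau\to i\infty$ and using Lemma~\ref{lem:three}(i), we obtain $\iota Q'=-Q'$.

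Thus the subrepresentation $V'\subset V^*$ generated by $Q'$ is a quotient of the $(-1)$-eigenspace of $\iota$ in $\CC[\bar\Gamma/\langle T'\rangle]$. If $N\ge3$, then $-1$ acts freely on the $2\nu$ cosets, and the eigenspace has dimension $\nu$. If $N\le2$, there are $\nu$ cosets and $\iota=(-1)^k$. In all cases $\dim V'$ is at most the coefficient of $X^k$ in $\nu\,\mathsf O_N(X)$.

Apply Lemma~\ref{lem:three}(ii) in $V^*/V'$. Let $V_0\subset V$ be the annihilator of $V'$ if $k\ge3$. If $k=2$, let $V_0$ be the kernel of the invariant functional $c$ on this annihilator. Then $V_0$ is $\bar\Gamma$-stable and $\psi$ vanishes on it. So every element of $V_0$ is a modular form plus a constant. By Main Theorem~\ref{thm:B}(iii) it lies in $V\cap\cM(N)=0$. Hence $\dim V\le\dim V'$ for $k\ge3$, and $\dim V\le\dim V'+1$ for $k=2$.

This proves the first assertion. The second follows from Main Theorem~\ref{thm:B}(ii), because $U(\fE_N)$ is a quotient of the free associative algebra on a minimal set of generators of $\fE_N$.
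\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:E}]
Take $N=1$ and let $\cZ'$ be the span of the $g(w)$ with all entries at least $2$. By \cite{BKa}, it is a filtered algebra whose associated graded algebra is $\cE\otimes\CC$.

Set the letter $Z_1$ equal to zero. Then $P-1$ decays exponentially at both ends of $L$. As $v(x)\to-\infty$, the kernel $\Psi_1((x-y)/\tau)$ tends to $2\pi i$. By dominated convergence in \eqref{eq:rec}, $\Phi$ tends to a constant at this end of $\Sigma$. Hence $\widetilde P$ tends to $1$ there, which means that $\alpha_\tau(Z_1)=0$.

All the arguments above therefore apply with the letter $Z_1$ omitted. They give a grading of $\cZ'$ that splits its filtration, and an isomorphism $\cZ'\cong\CC[G_4,G_6]\otimes U(\fE)^\vee$. There is at most one generator of $\fE$ in each of the weights $2,3,5,7,\dots$, and none in the other weights. The generator of weight $2$ is present because $G_2$ is not modular.
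\end{proof}

\section{Algebraic independence}\label{sec:indep}

In this section $N=1$ and $\cZ=\cZ(1)$. Unless stated otherwise, $k$ is odd. We use the theorem of Bachmann and K\"uhn \cite{BK1} that $q\frac d{dq}$ maps $\cZ_{\le n}$ into $\cZ_{\le n+2}$. It gives $e_{k,j}\in\cZ_{\le k+2j}$. Let $\Lambda$ be the span of $1$ and the $e_{k,j}$ with $k$ odd.

\subsection{Odd Eisenstein series}

\begin{lem}\label{lem:coeff}
Let $A\subset\mathcal A$ be finite.
\begin{enumerate}[(i)]
\item If a finite sum $\sum_{k,j}\sum_{\mu\in A}c_{k,j,\mu}e_{k,j}(\mu\tau)$ is constant, then each inner sum vanishes. In particular the $e_{k,j}$ are linearly independent.
\item For any $(k,j)$ and $(k',j')$, the functions $e_{k,j}(\mu\tau)\,e_{k',j'}(\mu\tau')$ on $\HH\times\HH$, for $\mu\in A$, are linearly independent.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Fix a rational exponent $r>0$. Let $p_1,\dots,p_s$ be distinct large primes that are congruent to $1$ modulo the denominators of all the $b$ occurring in $A$. In the inner sum for $(k,j)$, the coefficient of $q^{rp_1\cdots p_s}$ is the coefficient of $q^r$ times $\prod_i(p_i^j+p_i^{j+k-1})$. The polynomials $X^j+X^{j+k-1}$ are pairwise non-proportional, so their $s$-th tensor powers are linearly independent for large $s$. Since the admissible tuples of primes are Zariski dense, the coefficient of $q^r$ vanishes in each inner sum.

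(ii) Suppose there is a relation with coefficients $c_\mu$. Let $a$ be the least slope of a map $\mu$ with $c_\mu\ne0$. For every $n\ge1$, the coefficient of $e(a\tau)e(an\tau')$ gives $\sum c_\mu e((n+1)b_\mu)=0$, where the sum runs over the $\mu$ of slope $a$. These $b_\mu$ are distinct modulo $1$, so this is impossible.
\end{proof}

Every $\gamma=\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right)\in\SL_2(\ZZ)$ with nonnegative entries is a product of copies of $T$ and $T'=TST$. Both matrices map $\Omega$ into itself and preserve $K$. Composing \eqref{eq:S} and \eqref{eq:T} gives
\begin{equation}\label{eq:M}
 \bg(\gamma\tau)=\sS_\gamma(\tau)\bg(\tau),\qquad\chi(\sS_\gamma(\tau))=c\tau+d,
\end{equation}
where $\sS_\gamma\colon\Omega\to\cG$ has entries in $K$. In length one, Lemma~\ref{lem:alpha} shows that
\begin{equation}\label{eq:depthone}
 e_{k,0}(\gamma\tau)-(c\tau+d)^ke_{k,0}(\tau)\in K
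\end{equation}
for these $\gamma$, and also for $\gamma=S$.

By Proposition~\ref{prop:action}, the span of $1$ and $E_2$ is stable under $\cG$. Let $\cV\subset\cU$ be the stabilizer of $E_2$. It is normal in $\cG$. Let $\fv\subset\fE_1$ be its graded Lie algebra, and put $\fw=[\fv,\fv]$.

\begin{lem}\label{lem:V}
The Lie algebra $\fv$ maps $\Lambda$ into $\CC$. The part of $\fv/\fw$ of weight at most $n$ has dimension at most $\#\{(k,j)\mid k\text{ odd},\ k+2j\le n\}$.
\end{lem}

\begin{proof}
On $(\Lambda/\CC)\oplus\CC1\oplus\CC E_2$ define operators $W$ and $\delta_0$ by
\[
 We_{k,j}=(k+2j)e_{k,j},\quad\delta_0e_{k,j}=j(k+j-1)e_{k,j-1},\quad WE_2=2E_2,\quad\delta_0E_2=12,
\]
and $W1=\delta_01=0$. Differentiating \eqref{eq:depthone} for $\gamma=S$ shows that, modulo $K^+$, the $e_{k,j}$ transform like the derivatives of a modular form of weight $k$. By Proposition~\ref{prop:action}, $\Lambda$ is stable under $\cG$, and $\sS(t)$ acts on the above direct sum as $\exp(\delta_0/2\pi it)\,t^W$.

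So $\cG$ acts through the algebraic group $\{\exp(z\delta_0)\lambda^W\}$. A unipotent element of this group has $\lambda=1$, and it has $z=0$ if it also fixes $E_2$. Thus $\cV$ acts trivially on $\Lambda/\CC$.

The quotient $\fE_1/\fv$ is one-dimensional, of weight $2$. By Main Theorem~\ref{thm:C}, $\fE_1$ is generated by an element $\delta\notin\fv$ of weight $2$ and at most one element $\xi_k\in\fv$ in each odd weight $k$. Hence $\fv$ is generated by the elements $\operatorname{ad}(\delta)^j\xi_k$.
\end{proof}

\subsection{The stabilizer of the ideal of relations}

Fix a finite set $A\subset\mathcal A$. Define $\ev\colon\cZ^{\otimes A}\to\mathcal O(\HH)$ by $\ev(\bigotimes_\mu f_\mu)=\prod_\mu f_\mu(\mu\tau)$, and let $J$ be its kernel. Let $\cH\subset\cG^A$ be the stabilizer of $J$, and put $\cH_0=\cH\cap\cV^A$. We write $\Lambda_A\subset\cZ^{\otimes A}$ for the sum of the copies of $\Lambda$ in the individual factors.

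\begin{prop}\label{prop:key}
If $\ell\in\Lambda_A$ is fixed by $\cH_0$, then $\ev(\ell)$ is constant.
\end{prop}

\begin{proof}
We first construct elements of $\cH$. Let $\mu\tau=a\tau+b$ with $b=p/c$ in lowest terms. Choose $\gamma_\mu=\left(\begin{smallmatrix}p&*\\c&d\end{smallmatrix}\right)\in\SL_2(\ZZ)$ with nonnegative entries. Then
\[
 \mu(-1/\tau)=\gamma_\mu(\mu'\tau),\qquad\text{where}\quad\mu'\tau=\frac\tau{ac^2}-\frac dc .
\]
Modulo integer translations, $\mu\mapsto\mu'$ is an involution. Define $\ev'$ and $J'$ using the maps $\mu'$ in place of the $\mu$. For $\Re t$ large, put $h(t)=(\sS_{\gamma_\mu}(\mu't))_{\mu}\in\cG^A$. By \eqref{eq:M},
\begin{equation}\label{eq:h}
 \ev(f)(-1/\tau)=\ev'(f\cdot h(\tau))(\tau)\qquad(f\in\cZ^{\otimes A}).
\end{equation}
Lemma~\ref{lem:freeze} gives $J\cdot h(t)\subset J'$. So $\dim J_{\le n}\le\dim J'_{\le n}$ for every $n$, and by symmetry equality holds. Therefore $J\cdot h(t)=J'$, and $h(t)h(t_0)^{-1}\in\cH$ for any fixed $t_0$.

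Since $\ell$ is fixed by $\cH_0$, the map $\beta\mapsto\ell\cdot\beta$ on $\cH$ factors through the image of $\cH$ in $(\cG/\cV)^A$. This image is closed, so the map extends to a regular map on $(\cG/\cV)^A$. An element of $\cG/\cV$ has as coordinates its character $\chi$ and its action on $E_2$. For the components of $h(t)$, the character is $t/ac$, and the action on $E_2$ is polynomial in $t$. Hence $\ell\cdot h(t)$ is a Laurent polynomial in $t$. By \eqref{eq:h} and analytic continuation,
\begin{equation}\label{eq:laurent}
 \ev(\ell)(-1/\tau)=\sum_n\tau^n\ell_n(\tau)\qquad(\tau\in\HH),
\end{equation}
where the sum is finite and the $\ell_n$ have a common period.

We now use that $k$ is odd. By \eqref{eq:depthone},
\[
 e_{k,0}(b-a/\tau)-(\tau/ac)^k\,e_{k,0}(\mu'\tau)\in K^+ .
\]
Write down the same formula for $-b$, replace $\tau$ by $-\bar\tau$, and take complex conjugates. Since $e_{k,0}$ has real Fourier coefficients, the result is
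\[
 e_{k,0}(b-a/\tau)+(\tau/ac)^k\,e_{k,0}(\mu'\tau)\in K^- ,
\]
where $K^-$ is defined like $K^+$ but with left half-planes. Applying powers of $\tau^2d/d\tau$ and summing, we obtain
\[
 \ev(\ell)(-1/\tau)=R(\tau)+\psi^+(\tau)=-R(\tau)+\psi^-(\tau),\qquad\psi^\pm\in K^\pm .
\]
Here $R$ is a polynomial in $\tau$ with periodic coefficients.

By \eqref{eq:laurent}, both $\psi^+$ and $\psi^-$ are Laurent polynomials in $\tau$ with periodic coefficients. Lemma~\ref{lem:freeze} and its mirror image show that they are ordinary Laurent polynomials. So is $\psi^++\psi^-=2\ev(\ell)(-1/\tau)$. Thus $\ev(\ell)$ is a periodic Laurent polynomial, and therefore constant.
\end{proof}

\subsection{Proof of Main Theorem~\ref{thm:D}}

\begin{proof}[Proof of Main Theorem~\ref{thm:D}]
(i) Take $A=\{\tau\mapsto\tau+1\}$. Then $J=0$ and $\cH_0=\cV$. By Lemma~\ref{lem:V} and Proposition~\ref{prop:key}, the pairing $(\xi,f)\mapsto\xi f$ embeds $\Lambda/\CC$ into the graded dual of $\fv/\fw$. Elements of weight greater than $k+2j$ annihilate $e_{k,j}$. So the dimension bound of Lemma~\ref{lem:V} shows that this embedding is an isomorphism in each bounded weight.

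We may therefore choose $\xi_{k,j}\in\operatorname{Lie}\cV$ dual to the $e_{k,j}$. These derivations vanish on $\QM$, so the $e_{k,j}$ are algebraically independent over $\QM$.

Clearly $\cL\subset\cZ^{\fw}$. Lemma~\ref{lem:torsor}, applied to $\fE_1$ and to $\fw$, shows that $\cZ^{\fw}$ has Hilbert series
\[
 \frac{\mathsf M_1(X)}{1-X^2}\prod_{k\text{ odd},\ j\ge0}\frac1{1-X^{k+2j}} .
\]
This series also counts the monomials in $E_2,E_4,E_6$ and the $e_{k,j}$. Comparing dimensions in bounded weight gives $\cZ^{\fw}=\cL$. By Lemma~\ref{lem:torsor}, $\cZ$ is a polynomial ring over $\cL$.

(ii) It suffices to treat a finite set $A$. Let $\mathfrak h=\operatorname{Lie}\cH_0$, and let $\fv^1\supset\fv^2\supset\cdots$ be the closed lower central series of $\operatorname{Lie}\cV$. Let $H_{k,j}\subset\CC^A$ be the span of the vectors $(e_{k,j}(\mu\tau))_\mu$ for $\tau\in\HH$.

The image of $\mathfrak h$ in $\CC^A\otimes\fv^1/\fv^2$ is closed, so it is determined by its annihilator in $\Lambda_A/\CC$. By Proposition~\ref{prop:key} and Lemma~\ref{lem:coeff}(i), each $(k,j)$-component of an element of this annihilator is orthogonal to $H_{k,j}$. Hence
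\begin{equation}\label{eq:image}
 \text{the image of $\mathfrak h$ contains }H_{k,j}\otimes\xi_{k,j}\text{ for all }(k,j).
\end{equation}

By Lemma~\ref{lem:coeff}(ii), the componentwise products of $H_{k,j}$ and $H_{k',j'}$ span $\CC^A$. Taking brackets in \eqref{eq:image}, we see that $\mathfrak h\cap(\fv^2)^A$ maps onto $(\fv^2/\fv^3)^A$. Taking further brackets shows inductively that $\mathfrak h\cap(\fv^n)^A$ maps onto $(\fv^n/\fv^{n+1})^A$ for all $n\ge2$. Since $\mathfrak h$ is closed, it contains $\fw^A$.

Now apply Lemma~\ref{lem:torsor} to the action of $\fw^A$ on $\cZ^{\otimes A}$. The ideal $J$ is stable, so it is generated by $J\cap\cL^{\otimes A}$. This says that the $y_l(\mu\tau)$ are algebraically independent over $\ev(\cL^{\otimes A})$.

Finally, take a linearly independent set of functions $e_{k,j}(\mu\tau)$ with $\mu\in A$. The corresponding elements of $\cL^{\otimes A}$ generate a polynomial ring over $\QM^{\otimes A}$. By linear independence, each $H_{k,j}$ projects onto the corresponding coordinates. So \eqref{eq:image} shows that $\mathfrak h$ induces every partial derivative of this polynomial ring. If a polynomial lies in $J$, then so do all its partial derivatives, and hence all its coefficients. The chosen functions are thus algebraically independent over $\ev(\QM^{\otimes A})$.
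\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
(i) Work over the field generated by all translates of elements of $\cL$. Each $f(\mu\tau)$ is a nonconstant polynomial in its own set of independent variables $y_l(\mu\tau)$. This proves the first claim. For the second, note that $T_pf$ involves some $y_l(\tau/p)$, while elements of $\cZ$ involve only the $y_l(\tau)$.

(ii) Let $\mathcal D\subset\cZ$ be the subalgebra of differentially algebraic elements. It contains $\QM$ by Ramanujan's equations. We claim that it is stable under $\cG$.

Let $f\in\mathcal D$, and write $f(-1/\tau)=\sum_{i=1}^n\psi_i(\tau)f_i(\tau)$ with linearly independent $\psi_i\in K$. For integers $m\ge0$ we have
\[
 f\big(-1/(\tau+m)\big)=\sum_i\psi_i(\tau+m)f_i(\tau).
\]
By Lemma~\ref{lem:freeze}(i), the matrix $(\psi_i(\tau+m))_{m,i}$ has rank $n$. So each $f_i$ satisfies an algebraic differential equation over $K^+$. By Lemma~\ref{lem:freeze}(ii) it satisfies one over $\CC$. Hence $f\cdot\sS(t)\in\mathcal D$, which proves the claim.

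Suppose that $\mathcal D\ne\QM$, and choose $f\in\mathcal D\setminus\QM$ of least weight. Then $\fv f\subset\QM$, so $\fw f=0$ and $f\in\cL$. But by Main Theorem~\ref{thm:D}(i), $\cL$ is the ring of differential polynomials over $\QM$ in the $e_{k,0}$ with $k$ odd. In such a ring every element outside $\QM$ is differentially transcendental, a contradiction.
\end{proof}

\appendix
\section{Complements}

\subsection{An estimate}

We use the notation of Section~\ref{sec:trans}. Put $B=|\tau|+|\tau|^{-1}$, and for $x\in\Sigma$ put
\[
 d(x)=\min\big(1,\ u(x)+u(\tau),\ u(1)-u(x)\big).
\]
Call a function of $\tau\in\Omega$ and $x\in\Sigma$ \emph{moderate} if it is holomorphic in both variables and bounded by a power of $B(1+|v(x)|)/d(x)$.

\begin{lem}\label{lem:estimate}
Let $F$ be moderate, $k\ge1$ and $j,n\in\ZZ$. Then
\[
 \int_L\Psi_1\Big(\frac{x-y}\tau+j\Big)\,F(y)\,\Psi_k(y+n)\,dy
\]
converges absolutely, does not depend on the choice of $u_0$ in \eqref{eq:u0}, and is moderate. For fixed $\tau$ it tends to $0$ as $v(x)\to+\infty$, uniformly on closed substrips of $\Sigma$.
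\end{lem}

\begin{proof}
Put $\omega=\sqrt\tau$. Since $|\arg\omega|<3\pi/8$, both $u(\tau)=\Re\omega$ and $u(1)=\Re\omega^{-1}$ are at least $1/(3B)$. So the interval \eqref{eq:u0} has length at least $d(x)/(3B)$. Let $u_0$ be its midpoint. For $y\in L$, the number $d(y)$ and the distances of $y$ and of $(x-y)/\tau$ from $\ZZ$ are all $\gg d(x)/B^2$. Moreover,
\[
 \Im y=v(y)\Re\omega+O(1),\qquad\Im\frac{x-y}\tau=(v(x)-v(y))\Re\omega^{-1}+O(1),
\]
because $0<u_0<|\omega|^{-1}$ and $0<u_0-u(x)<|\omega|$.

At distance at least $\eta\le1$ from $\ZZ$ we have $|\Psi_k(z)|\ll\eta^{-k}\min(1,e^{-2\pi\Im z/N})$. Hence, for some constants $M,c>0$, the integrand is
\[
 \ll\Big(\frac{B(1+|v(y)|)}{d(x)}\Big)^M\min\big(1,e^{-cv(y)/B}\big)\,\min\big(1,e^{-c(v(x)-v(y))/B}\big).
\]
Integrating over $v(y)$ gives convergence, the required bound, and the decay as $v(x)\to+\infty$.

The same exponential decay holds locally uniformly for all $u_0$ in \eqref{eq:u0}, and the integrand has no poles in this range. So the integral does not depend on $u_0$. In the variable $y/\omega$ the contour is a vertical line, which can be kept fixed when $(x,\tau)$ varies slightly. This gives holomorphy in both variables.
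\end{proof}

\subsection{Free actions of graded Lie algebras}

The following is a version of a theorem of Milnor and Moore \cite{MM}.

\begin{lem}\label{lem:torsor}
Let $\mathcal R$ be a commutative graded $\CC$-algebra with finite-dimensional components in degrees $\ge0$ and with $\mathcal R_0=\CC$. Let $\epsilon\colon\mathcal R\to\CC$ be the projection. Let $\fn=\bigoplus_{k\ge1}\fn_k$ be a graded Lie algebra acting by derivations, where $\fn_k$ lowers degrees by $k$. Assume that $\epsilon\circ\xi\ne0$ for all $\xi\ne0$ in $\fn$. Then
\[
 \mathcal R\cong\mathcal R^{\fn}\otimes U(\fn)^\vee
\]
as graded algebras with $\fn$-action. In particular, $\mathcal R$ is a polynomial ring over $\mathcal R^{\fn}$ with $\dim\fn_k$ generators in degree $k$. Every $\fn$-stable ideal is generated by invariants.
\end{lem}

\begin{proof}
Choose a homogeneous basis $\xi_i$ of $\fn$ and homogeneous elements $y_i\in\mathcal R$ with $\epsilon(\xi_iy_j)=\delta_{ij}$. Let $I$ be the ideal generated by the $y_i$, and put $\mathcal S=\mathcal R/I$. By the Leibniz rule,
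\[
 \pi\colon\mathcal R\longrightarrow\mathcal S\otimes U(\fn)^\vee,\qquad\pi(f)(u)=uf\bmod I,
\]
is an equivariant homomorphism of graded algebras.

Filter the source by the powers of $I$, and the target by the powers of the ideal of functionals vanishing at $u=1$. Both filtrations are finite in each degree. By the Poincar\'e--Birkhoff--Witt theorem, the associated graded of the target is $\mathcal S\otimes\operatorname{Sym}(\fn^\vee)$. Consider the maps
\[
 \mathcal S[Y_1,Y_2,\dots]\longrightarrow\operatorname{gr}\mathcal R\xrightarrow{\ \operatorname{gr}\pi\ }\mathcal S\otimes\operatorname{Sym}(\fn^\vee).
\]
The first sends $Y_i$ to the class of $y_i$ and is surjective. The composite is the linear substitution with matrix $(\xi_iy_j\bmod I)$. When ordered by degree, this matrix is unitriangular. Hence both maps are isomorphisms, and so is $\pi$. Taking invariants identifies $\mathcal R^{\fn}$ with $\mathcal S$.

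An $\fn$-stable ideal is a Hopf module over $U(\fn)^\vee$. By the fundamental theorem of Hopf modules it is generated by its invariants.
\end{proof}

\begin{thebibliography}{HMW}

\bibitem[BKa]{BKa} H.~Bachmann and H.~Kanno, \emph{The $\mathfrak{sl}_2$-algebra structure of multiple Eisenstein series}, arXiv:2609.03777.

\bibitem[BKM]{BKM} H.~Bachmann, H.~Kanno and T.~Maesaka, \emph{Relations and derivatives of multiple Eisenstein series}, arXiv:2602.08176.

\bibitem[BK1]{BK1} H.~Bachmann and U.~K\"uhn, \emph{The algebra of generating functions for multiple divisor sums and applications to multiple zeta values}, Ramanujan J. \textbf{40} (2016), 605--648.

\bibitem[BK2]{BK2} H.~Bachmann and U.~K\"uhn, \emph{A dimension conjecture for $q$-analogues of multiple zeta values}, in: Periods in Quantum Field Theory and Arithmetic, Springer Proc. Math. Stat. 314 (2020), 237--258.

\bibitem[BC]{BC} S.~Bettin and J.~B.~Conrey, \emph{Period functions and cotangent sums}, Algebra Number Theory \textbf{7} (2013), 215--242.

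\bibitem[Cop]{Cop} \emph{A coproduct for multiple Eisenstein series}, preprint, arXiv:2612.10662.

\bibitem[DG]{DG} P.~Deligne and A.~B.~Goncharov, \emph{Groupes fondamentaux motiviques de Tate mixte}, Ann. Sci. \'Ecole Norm. Sup. \textbf{38} (2005), 1--56.

\bibitem[GKZ]{GKZ} H.~Gangl, M.~Kaneko and D.~Zagier, \emph{Double zeta values and modular forms}, in: Automorphic Forms and Zeta Functions, World Scientific (2006), 71--106.

\bibitem[HMW]{HMW} M.~Hirose, T.~Maesaka and T.~Watanabe, \emph{A unified proof of conjectures on the spaces of multiple $q$-zeta values}, arXiv:2605.28584.

\bibitem[HM]{HM} G.~Hochschild and G.~D.~Mostow, \emph{Pro-affine algebraic groups}, Amer. J. Math. \textbf{91} (1969), 1127--1140.

\bibitem[KT]{KT} M.~Kato and Y.~Takeyama, \emph{A deformation of multiple $L$-values}, Ramanujan J. \textbf{57} (2022), 93--118.

\bibitem[KM]{KM} K.~Khuri-Makdisi, \emph{Moduli interpretation of Eisenstein series}, Int. J. Number Theory \textbf{8} (2012), 715--748.

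\bibitem[Ki]{Ki} K.~Kina, \emph{On the space defined by the modular transformation law for multiple Eisenstein series}, arXiv:2611.02331.

\bibitem[LZ]{LZ} J.~Lewis and D.~Zagier, \emph{Period functions for Maass wave forms. I}, Ann. of Math. \textbf{153} (2001), 191--258.

\bibitem[MM]{MM} J.~Milnor and J.~Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. \textbf{81} (1965), 211--264.

\bibitem[O]{O} A.~Okounkov, \emph{Hilbert schemes and multiple $q$-zeta values}, Funct. Anal. Appl. \textbf{48} (2014), 138--144.

\bibitem[Ru]{Ru} S.~N.~M.~Ruijsenaars, \emph{First order analytic difference equations and integrable quantum systems}, J. Math. Phys. \textbf{38} (1997), 1069--1146.

\bibitem[Sh]{Sh} T.~Shintani, \emph{On a Kronecker limit formula for real quadratic fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{24} (1977), 167--199.

\bibitem[Yu]{Yu} J.~Yu, \emph{Modularity criteria for multiple Eisenstein series}, arXiv:2610.21291.

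\bibitem[YZ]{YZ} H.~Yuan and J.~Zhao, \emph{Bachmann--K\"uhn's brackets and multiple zeta values at level $N$}, Manuscripta Math. \textbf{150} (2016), 177--210.

\end{thebibliography}

\end{document}
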